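# Regularity for the modified critical quasi-geostrophic equation from one level-set inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Constantin, Iyer and Wu that Leray–Hopf solutions of the modified critical quasi-geostrophic equation on $\mathbb R^2$ are smooth for positive time. The proof covers all $\alpha\in(0,1]$, including critical SQG. The three steps $L^2\to L^\infty\to C^\beta\to C^\infty$ all rest on one observation: translating a superlevel set of a function cannot increase the integral of the function over it.

## 1. Introduction

Let $\kappa>0$, $0<\alpha\le1$ and $\Lambda=(-\Delta)^{1/2}$. On $\mathbb R^2$ consider
$$
\partial_t\theta+\nabla\cdot(u\theta)+\kappa\Lambda^\alpha\theta=0,\qquad u=U\theta:=\Lambda^{\alpha-1}R^\perp\theta=\nabla^\perp\Lambda^{\alpha-2}\theta. \tag{1}
$$
As in [CIW], a *Leray–Hopf solution* is a distributional solution in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^{\alpha/2})$. No energy inequality is assumed.

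**Theorem A.** *Let $\theta$ be a Leray–Hopf solution with $\theta\in L^\infty(t_0,t_1;C^\gamma)$ for some $\gamma>0$ and $0\le t_0<t_1\le\infty$. Then for every $t_0'\in(t_0,t_1)$, all space-time derivatives of $\theta$ are bounded on $\mathbb R^2\times(t_0',t_1)$.*

**Theorem B.** *Every Leray–Hopf solution belongs to $C^\infty(\mathbb R^2\times(0,\infty))$. For every $\theta_0\in L^2(\mathbb R^2)$ there is such a solution with $\theta(t)\to\theta_0$ in $L^2$ as $t\to0$.*

Theorem A contains the main theorem of [CIW] (Theorem 2.2 there), which improves $C^\gamma$ to $C^{\gamma+\frac12\min(\gamma,\alpha)}$. Theorem B contains their global regularity result (Theorem 3.5 there).

### Previous proofs

In [CIW], boundedness and Hölder continuity are quoted from the De Giorgi theory of Caffarelli–Vasseur [CaV] and Constantin–Wu [CW]. The Hölder exponent is then raised using Bony's decomposition in $L^p$-based Besov spaces and a generalized Bernstein inequality [CMZ]. Silvestre [S1, S2] gave another route, through oscillation decay, an extension problem and improvement of flatness. Xue and Ye [XY] proved differentiability for drift-diffusion equations using a frequency-localized maximum principle, a tool due to Wang and Zhang [WZ].

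For smooth data there are shorter arguments. The modulus of continuity method of Kiselev–Nazarov–Volberg [KNV] was extended to (1) by Miao and Xue [MX], for $0<\alpha<2$ and data in $H^m$, $m>2$. For $\alpha=1$ there are also the duality proof [KN] and the nonlinear maximum principle proofs [CV, CTV]. The shortest I know is Caselli's recent version [Ca] of the latter. It treats $\alpha=1$ and smooth periodic data, and it quotes an extension identity, local existence and a continuation criterion. Time-dependent barriers give regularization of bounded data [K, CCV]. The estimates in this second group are made on smooth solutions, and reach rough data through a regularized problem.

### What is new

The theorems are known. The contribution is the proof. Instead of evaluating the equation at a maximum point, we integrate it over the set where a barrier is exceeded. On that set, one elementary lemma (Lemma 1) bounds the dissipation from below and the drift from above.

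The resulting estimates tolerate a forcing term that is small only in $L^1$, and mollifying a Leray–Hopf solution produces exactly such a term. We can therefore work directly with the weak solution. Each step is a comparison with an explicit barrier:

| Step | Function | Barrier | Replaces |
|---|---|---|---|
| $L^2\to L^\infty$ | $\theta$ | $Ct^{-1/\alpha}$ | De Giorgi iteration |
| $L^\infty\to C^\beta$ | $\theta(x+h)-\theta(x)$ | $2M(\lvert h\rvert/t^{1/\alpha})^\beta$ | extension problem, oscillation lemma |
| $C^s\to C^{s+\beta}$ | the part of $\theta$ at scale $\ell$ | $C\ell^{-1}e^{-ct/\ell^\alpha}+C\ell^{s+\beta}$ | paraproducts, generalized Bernstein inequality |

The last step works for arbitrarily large $s$, so there is no separate higher regularity theory. No local well-posedness theorem, continuation criterion or uniqueness theorem is used. The outside inputs are the textbook facts in Section 2 and, for existence only, the Aubin–Lions lemma.

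Several ideas are borrowed. Two-point barriers come from [KNV], and time-dependent ones from [K, CCV]. The equation for increments, the length scale in Lemma 1(b) and the choice $\beta\sim1/M$ come from [CV, CTV]. For frequency-localized functions, Lemma 1(a) is an integrated analogue of the principle in [WZ]. The commutator formula is of the type used in [DL, CET], and its vanishing in $L^1$ for $\alpha=1$ appears in [Y]. Integrating a positive part in doubled variables is in the spirit of Kruzhkov's method for conservation laws.

## 2. Notation and standard facts

Replacing $\theta$ by $\kappa^{-1}\theta(x,t/\kappa)$, we assume $\kappa=1$. Write
$$
\delta_hf(x)=f(x+h)-f(x),\qquad \chi_\rho(x)=\rho^{-2}\chi(x/\rho),\qquad H^\infty=\bigcap_mH^m.
$$
Let $C_b^\infty$ be the space of functions with bounded derivatives of every order $\ge0$. Unless stated otherwise, constants depend only on $\alpha$.

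**Kernels.** The symbol $i\xi^\perp|\xi|^{\alpha-2}$ of $U$ is square integrable near $0$ and bounded elsewhere. Hence $U:L^2\to L^\infty+L^2$ is bounded. For $g\in L^2\cap C_b^\infty$,
$$
\Lambda^\alpha g(x)=c_\alpha\,\mathrm{p.v.}\!\int\frac{g(x)-g(x-z)}{|z|^{2+\alpha}}\,dz,\qquad c_\alpha>0, \tag{2}
$$
and $Ug=\mathrm{p.v.}\,K*g$ with $K(z)=c'_\alpha z^\perp|z|^{-2-\alpha}$. For $\rho>0$ put $K^\rho(z)=c'_\alpha z^\perp\max(|z|,\rho)^{-2-\alpha}$. Since $K-K^\rho$ is odd and vanishes for $|z|\ge\rho$,
$$
\begin{gathered}
Ug(x)=K^\rho*g(x)-\int(K-K^\rho)(z)\,\big(g(x)-g(x-z)\big)\,dz,\\
\|\nabla K^\rho\|_1\le C\rho^{-\alpha},\qquad |K-K^\rho|(z)\le C\rho\,|z|^{-2-\alpha}.
\end{gathered} \tag{3}
$$

**Hölder norms.** Fix a real radial Schwartz function $\psi$ with $\hat\psi=1$ for $|\xi|\le\frac12$ and $\hat\psi=0$ for $|\xi|\ge1$, so that $\int\psi=1$. Put $\phi=\psi_{1/2}-\psi$. Then $\hat\phi$ is supported in $\frac12\le|\xi|\le2$. In particular, all moments of $\phi$ vanish and $\psi_{2\ell}*\phi_\ell=0$. For non-integer $s>0$ we have the classical equivalence [BCD, Chapter 2]
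$$
\|g\|_{C^s}\simeq_s\|\psi*g\|_\infty+\sup_{0<\ell\le1}\ell^{-s}\|\phi_\ell*g\|_\infty. \tag{4}
$$

## 3. Two lemmas

**Lemma 1.** *Let $g\in H^\infty$ and $\lambda>0$, and put*
$$
E=\{g>\lambda\},\qquad D=\int_E\Lambda^\alpha g\,dx.
$$
*Then $D\ge0$, and the following hold.*

*(a) If $\|\psi_\rho*g\|_\infty\le\lambda/2$, then $\lambda|E|\le C_0\rho^\alpha D$.*

*(b) Suppose $g=\delta_hf$ with $f\in H^\infty$, $|f|\le M$, $M>0$ and $h\ne0$. Then, with $r=M|h|/\lambda$,*
$$
\lambda|E|\le Cr^\alpha D,\qquad \Big|\int_EUg\,dx\Big|\le CrD.
$$

*Proof.* The set $E$ is bounded, because $g\to0$ at infinity. For every $z$,
$$
\int_E\big(g(x-z)-\lambda\big)\,dx\le\int_{\mathbb R^2}(g-\lambda)_+\,dx=\int_E(g-\lambda)\,dx.
$$
Therefore
$$
d(z):=\int_E\big(g(x)-g(x-z)\big)\,dx\ge0.
$$
The principal value in (2) converges uniformly in $x$, so $D=c_\alpha\int d(z)|z|^{-2-\alpha}\,dz\ge0$.

(a) Since $|\psi_\rho(z)|\le C\rho^\alpha|z|^{-2-\alpha}$,
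$$
\tfrac12\lambda|E|\le\int_E(g-\psi_\rho*g)\,dx=\int\psi_\rho(z)\,d(z)\,dz\le C\rho^\alpha D.
$$

(b) For $J=\psi_\rho$ or $J=K^\rho$ we have
$$
|J*g|=|(\delta_hJ)*f|\le M|h|\,\|\nabla J\|_1=\lambda r\|\nabla J\|_1.
$$
Take $\rho=2\|\nabla\psi\|_1\,r$. Then (a) applies and gives the first bound. Integrating (3) over $E$ gives the second:
$$
\Big|\int_EUg\,dx\Big|\le Cr\rho^{-\alpha}\lambda|E|+\int|K-K^\rho|(z)\,d(z)\,dz\le CrD.\qquad\square
$$

Now let $\theta$ be a Leray–Hopf solution and put $N=\|\theta\|_{L^\infty_tL^2_x}$, which we may assume positive. The product $u\theta$ is bounded in $L^1+L^2$, so $\partial_t\theta$ is bounded in $H^{-3}$. After a change on a null set of times, $\theta$ is therefore Lipschitz in $H^{-3}$ and weakly continuous in $L^2$ on $[0,\infty)$. For Schwartz $\chi$, it follows that $\chi*\theta$ is bounded and Lipschitz in time with values in every $H^m$.

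**Lemma 2.** *Let $\chi$ be a real Schwartz function, let $f=\chi*\theta$, and let $b(x,t)$ be a bounded divergence-free field on some time interval. On that interval,*
$$
\begin{gathered}
\partial_tf+b\cdot\nabla f+\Lambda^\alpha f=F,\\
F(x)=\int\nabla\chi(z)\cdot\big(b(x)-u(x-z)\big)\big(\theta(x-z)-\theta(x)\big)\,dz.
\end{gathered} \tag{5}
$$
*If $\lambda(t)>0$ is $C^1$, and $E,D$ are as in Lemma 1 with $g=f(t)$, then for a.e. $t$*
$$
\frac{d}{dt}\int(f-\lambda)_+\,dx=\int_EF\,dx-\lambda'|E|-D. \tag{6}
$$

*Proof.* Convolving (1) with $\chi$ gives (5) with $\theta(x-z)$ in place of $\theta(x-z)-\theta(x)$. The two expressions agree because $\int\nabla\chi=0$ and $\nabla\cdot u=0$.

On compact time intervals, $(f-\lambda)_+$ is Lipschitz with compact support. Almost everywhere,
$$
(\partial_t+b\cdot\nabla)(f-\lambda)_+=\mathbf 1_E\,(F-\lambda'-\Lambda^\alpha f).
$$
Integrate in $x$ and use $\nabla\cdot b=0$. $\square$

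Replacing $\chi$ by $-\chi$ gives the same statements for $-f$.

## 4. Hölder solutions are smooth: proof of Theorem A

Fix an irrational $\beta$ with $0<\beta<\min(\gamma,\alpha)$. Let $s\in\{\beta,2\beta,3\beta,\dots\}$, so that neither $s$ nor $s+\beta$ is an integer.

**Claim.** *If $\theta\in L^\infty(\tau,t_1;C^s)$, then $\theta\in L^\infty(\tau',t_1;C^{s+\beta})$ for every $\tau'\in(\tau,t_1)$.*

In the proof, constants may depend on $s$, $\beta$ and the norms of $\theta$, but not on $x$, $t$ or the scale $\ell\in(0,1]$.

**The velocity.** On the support of $\hat\phi$, the symbol of $U$ agrees with a Schwartz function. By scaling,
$$
\|\phi_\ell*u\|_\infty\le C\ell^{1-\alpha}\|\phi_\ell*\theta\|_\infty\le C\ell^{1-\alpha+s}.
$$
Also $\|\psi*u\|_\infty\le CN$. By (4), $u$ is bounded in $C^s$ and in $C^{1-\alpha+\beta}$. Note that $0<1-\alpha+\beta<1$.

**The forcing.** Apply Lemma 2 with $\chi=\phi_\ell$ and $b=u$. We show that
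$$
|F|\le A:=C\ell^{s+\beta-\alpha}. \tag{7}
$$
Fix $x$ and put $v(z)=u(x)-u(x-z)$ and $w(z)=\theta(x-z)-\theta(x)$. Then $F(x)=\int\nabla\phi_\ell\cdot vw\,dz$. We use $\int|\nabla\phi_\ell|\,|z|^a\,dz=C_a\ell^{a-1}$ for $a>0$.

If $s<1$, then $|vw|\le C|z|^{1-\alpha+\beta+s}$, which gives (7).

If $s>1$, let $P,Q$ be the Taylor polynomials of $v,w$ at $0$ of degree $\lfloor s\rfloor$. For all $z$ we have $|v|+|w|\le C|z|$ and $|v-P|+|w-Q|\le C|z|^s$. Hence
$$
|vw-PQ|=\big|v(w-Q)+(v-P)w-(v-P)(w-Q)\big|\le C\big(|z|^{s+1}+|z|^{2s}\big).
$$
Since $\nabla\phi_\ell$ annihilates polynomials, $|F|\le C(\ell^s+\ell^{2s-1})\le C\ell^s$. This gives (7), because $\beta<\alpha$.

**The barrier.** Let $f=\phi_\ell*\theta$. Since $\psi_{2\ell}*f=0$, Lemma 1(a) gives $D\ge\mu\lambda|E|$ at every level $\lambda>0$, where $\mu=C_0^{-1}(2\ell)^{-\alpha}$. Take
$$
\lambda(t)=\|f(\tau)\|_\infty\,e^{-\mu(t-\tau)}+A/\mu,\qquad\text{so that}\quad\lambda'=A-\mu\lambda.
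$$
By (7), the right side of (6) is at most $\mu\lambda|E|-D\le0$. As $f\le\lambda$ at time $\tau$, this remains true afterwards. The same holds for $-f$. Since $\|f(\tau)\|_\infty\le CN/\ell$, we obtain
$$
\|\phi_\ell*\theta(t)\|_\infty\le C\ell^{-1}e^{-c(\tau'-\tau)/\ell^\alpha}+C\ell^{s+\beta}\le C_{\tau'-\tau}\,\ell^{s+\beta}\qquad(\tau'<t<t_1).
$$
By (4), the Claim follows.

**Conclusion.** Start from $s=\beta$ and apply the Claim any finite number of times, with intermediate times in $(t_0,t_0')$. This shows that $\theta$ and $u$ are bounded in $C_b^\infty$ on $(t_0',t_1)$.

The operators $\Lambda^\alpha$ and $U\partial_j$ act continuously on $C_b^\infty$, by (2) and by (3) with the derivative moved onto $K^\rho$. So the equations
$$
\partial_t\theta=-\nabla\cdot(u\theta)-\Lambda^\alpha\theta,\qquad \partial_tu=-U\nabla\cdot(u\theta)-\Lambda^\alpha u
$$
bound $\partial_t\theta$ and $\partial_tu$ in $C_b^\infty$. Differentiating them repeatedly in $t$ bounds all higher time derivatives. $\square$

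## 5. Weak solutions are Hölder: proof of Theorem B

Let $\eta\ge0$ be a smooth function of integral one supported in the unit ball. In Steps 1–3 we use Lemma 2 with
$$
\chi=\eta_\varepsilon,\qquad f=\eta_\varepsilon*\theta,\qquad b=\eta_\varepsilon*u=Uf.
$$
Thus $f$ solves equation (1) itself, with a forcing term $F$.

### Step 1. The forcing tends to zero in $L^1$

For $|z|\le\varepsilon$, the difference $b-u(\cdot-z)$ is an average of increments of $u$ over distances at most $2\varepsilon$. By (5) and the Cauchy–Schwarz inequality,
$$
\|F\|_1\le\frac C\varepsilon\,\sup_{|h|\le2\varepsilon}\|\delta_hu\|_2\,\sup_{|h|\le2\varepsilon}\|\delta_h\theta\|_2.
$$
For $|h|\le2\varepsilon$ we have $|e^{ih\cdot\xi}-1|\le2\min(1,\varepsilon|\xi|)$. By Plancherel's theorem and $\alpha\le1$, both $\varepsilon^{\alpha-2}\|\delta_hu\|_2^2$ and $\varepsilon^{-\alpha}\|\delta_h\theta\|_2^2$ are then at most
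$$
C\int\min\Big(\varepsilon|\xi|,\frac1{\varepsilon|\xi|}\Big)^{\alpha}\,|\xi|^\alpha|\hat\theta|^2\,d\xi.
$$
Taking the geometric mean gives the same bound for $\|F\|_1$. Since $\theta\in L^2_t\dot H^{\alpha/2}$, dominated convergence yields
$$
e_\varepsilon:=\int_0^\infty\|F(t)\|_1\,dt\longrightarrow0\qquad(\varepsilon\to0). \tag{8}
$$

### Step 2. The solution is bounded

Put $\rho(t)=(\alpha t/C_0)^{1/\alpha}$ and $\lambda(t)=2\|\psi\|_2N/\rho(t)$. By Cauchy–Schwarz, $\|\psi_\rho*f\|_\infty\le\lambda/2$. Lemma 1(a) then gives
$$
-\lambda'|E|=\frac{\lambda|E|}{\alpha t}\le D.
$$
So the right side of (6) is at most $\|F\|_1$. For fixed $\varepsilon$ the function $f$ is bounded, so $(f-\lambda)_+=0$ for small $t$. Hence $\int(f-\lambda)_+\,dx\le e_\varepsilon$ for all $t>0$, and likewise for $-f$. Letting $\varepsilon\to0$ and using (8) and Fatou's lemma, we get
$$
\|\theta(t)\|_\infty\le CNt^{-1/\alpha}. \tag{9}
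$$

### Step 3. The solution is Hölder continuous

Move the time origin to an arbitrary $\tau>0$. By (9) there is $M>0$ with $|\theta|\le M$, and hence $|f|\le M$, for all $t\ge0$. With $\beta\in(0,1)$ to be chosen, put
$$
g(x,h,t)=\delta_hf(x,t),\qquad \omega(h,t)=2M\Big(\frac{|h|}{t^{1/\alpha}}\Big)^\beta,\qquad \Phi=(g-\omega)_+.
$$
Where $\Phi>0$ we have $\omega<\min(2M,L|h|)$, with $L=\sup_{x,t}|\nabla f|<\infty$. This forces $|h|<t^{1/\alpha}$ and $L|h|^{1-\beta}t^{\beta/\alpha}>2M$. So $\Phi=0$ for small $t$. On bounded time intervals $\Phi$ also vanishes near $h=0$, and for large $|x|$ because $f$ decays. There it is Lipschitz with compact support.

Subtract (5) at $x$ from (5) at $x+h$, and note that $\delta_hb=Ug$. This gives
$$
\partial_tg+b\cdot\nabla_xg+Ug\cdot\nabla_hg+\Lambda^\alpha g=\delta_hF,
$$
where $U$ and $\Lambda^\alpha$ act in $x$. The field $(b(x),\,b(x+h)-b(x))$ is divergence free in $(x,h)\in\mathbb R^4$. As in the proof of (6), it follows that
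$$
\frac d{dt}\iint\Phi\,dx\,dh=\int_{|h|<t^{1/\alpha}}\Big[\int_E\delta_hF\,dx-\partial_t\omega\,|E|-\nabla_h\omega\cdot\int_EUg\,dx-D\Big]\,dh. \tag{10}
$$
Here, for each $(h,t)$, the set $E$ and the number $D$ are those of Lemma 1 for $g(\cdot,h,t)$ and $\lambda=\omega(h,t)$.

Apply Lemma 1(b). Its length scale is
$$
r=\frac{M|h|}{\omega}=\tfrac12|h|^{1-\beta}t^{\beta/\alpha}\le t^{1/\alpha}.
$$
Therefore
$$
-\partial_t\omega\,|E|=\frac{\beta}{\alpha t}\,\omega|E|\le C\beta D,\qquad
\Big|\nabla_h\omega\cdot\int_EUg\,dx\Big|\le\frac{\beta\omega}{|h|}\,CrD=C\beta MD.
$$
Choose $\beta=c/(1+M)$, with $c=c(\alpha)$ so small that these two terms sum to at most $D$. Then the bracket in (10) is at most $2\|F\|_1$, and so
$$
\iint\Phi(x,h,t)\,dx\,dh\le2\pi t^{2/\alpha}e_\varepsilon.
$$
Let $\varepsilon\to0$. By (8) and Fatou's lemma, for each $t>0$ we have $\delta_h\theta\le\omega$ for a.e. $(x,h)$. Exchanging $x$ and $x+h$ gives the same bound for $|\delta_h\theta|$. In the original time variable, $\theta(t)$ thus has a representative with
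$$
|\theta(x,t)-\theta(y,t)|\le2M\Big(\frac{|x-y|}{(t-\tau)^{1/\alpha}}\Big)^\beta\qquad(t>\tau).
$$
Hence $\theta\in L^\infty(2\tau,\infty;C^\beta)$. Since $\tau>0$ was arbitrary, Theorem A shows that $\theta\in C^\infty(\mathbb R^2\times(0,\infty))$.

### Step 4. Existence

This is the usual Galerkin construction, included for completeness. Let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$. The problem
$$
\partial_t\theta_n+\Pi_n\nabla\cdot(\theta_nU\theta_n)+\Lambda^\alpha\theta_n=0,\qquad\theta_n(0)=\Pi_n\theta_0,
$$
is a locally Lipschitz ODE in $\Pi_nL^2$, since $\|Ug\|_\infty\le C_n\|g\|_2$ on that space. Its solution satisfies
$$
\|\theta_n(t)\|_2^2+2\int_0^t\|\Lambda^{\alpha/2}\theta_n\|_2^2\,dt'\le\|\theta_0\|_2^2.
$$
So it is global, and $\partial_t\theta_n$ is bounded in $H^{-3}$ uniformly in $n$ and $t$.

By the Arzelà–Ascoli theorem and the Aubin–Lions lemma, a subsequence converges to some $\theta$, weakly in $L^2$ at each time and strongly in $L^2_{\rm loc}(\mathbb R^2\times[0,\infty))$. Then $U\theta_n\rightharpoonup U\theta$ in $L^2_{\rm loc}$, so $\theta_nU\theta_n\to\theta\,U\theta$ as distributions. Also $\Pi_n\varphi\to\varphi$ in $H^3$ for every test function $\varphi$.

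Hence $\theta$ is a Leray–Hopf solution with $\theta(0)=\theta_0$ and $\|\theta(t)\|_2\le\|\theta_0\|_2$. This bound and weak continuity give $\theta(t)\to\theta_0$ in $L^2$ as $t\to0$. By Steps 1–3, $\theta$ is smooth for $t>0$. $\square$
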